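# Optimal windows and stability under disorder for the spectral localizer of a semimetal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schulz-Baldes and Stoiber proved that the spectral localizer of a periodic semimetal has one eigenvalue of size $O(\kappa^{2/3})$ for each Dirac or Weyl point. We show that the optimal window is $O(\kappa)$ in general. For simple Weyl points and simple chiral Dirac points it is $e^{-(S-o(1))/\kappa}$, with an optimal rate $S$. We then extend the count to semimetals with an i.i.d. random potential of strength $\lambda$. In dimension $d\ge3$, after a deterministic renormalization such as a shift of the Fermi energy, the count holds down to $\kappa=e^{-c/\lambda^2}$. We also prove the predicted bound $\lambda\kappa^{d/4}$ on the random splitting for $d=2,3$.

## 1. Previous results and what is new

Consider an ideal semimetal with $q$ Dirac or Weyl points, counted with multiplicity. By [1, Theorem 2.2], its localizer has exactly $q$ eigenvalues in $[-C\kappa^{2/3},C\kappa^{2/3}]$ and no others in $[-c\sqrt\kappa,c\sqrt\kappa]$. To my knowledge this is the best rigorous result. Later work treats metals [3], locally gapped systems [4] and momentum-resolved localizers [5].

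Two further statements are predicted without proof in [1, §§2.5–2.6] and [2]:

- The small eigenvalues are exponentially small in $1/\kappa$.
- A random potential $\lambda V$ moves them by only $O(\lambda\kappa^{d/4})$.

The only rigorous stability statement I know is the one given by Weyl's inequality, which requires $\lambda\|V\|\ll\sqrt\kappa$. Related rigorous results on disorder concern quasiperiodic potentials [6], a hierarchical model [7], and homogenization of continuum Dirac operators [8, 9].

This paper proves three results.

1. Theorem 1 gives the optimal windows. It proves the first prediction under a purity condition and shows that the prediction fails in general.
2. Theorem 2 proves the count for random semimetals when $\lambda\le c|\log\kappa|^{-1/2}$ and $d\ge3$, or $\lambda\le c|\log\kappa|^{-1}$ and $d=2$. It also proves the second prediction for $d=2,3$, up to an arbitrary power of $\kappa$.
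3. Proposition 3 shows that the scale $e^{-c/\lambda^2}$ is optimal for the spectral comparison behind Theorem 2. This is the rare-region scale predicted in [10, 11].

## 2. Setting and results

Let $(H\psi)(x)=\sum_zH_z\psi(x+z)$ be a self-adjoint finite-range operator on $\ell^2(\mathbb Z^d;\mathbb C^N)$. Its symbol is $H(k)=\sum_zH_ze^{ik\cdot z}$ on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. Let $\alpha_1,\dots,\alpha_d,\beta$ be anticommuting self-adjoint unitaries on $\mathbb S=\mathbb C^{2^{\lceil d/2\rceil}}$. The localizer is
$$L_\kappa(H)=\kappa\,\alpha\cdot X+\beta H\qquad\text{on }\ell^2(\mathbb Z^d;\mathbb S\otimes\mathbb C^N).$$
In the notation of [1], this is $L_\kappa$ for odd $d$ and $L_\kappa^{\rm ev}$ for even $d$. In Fourier space $X=i\nabla_k$. We write $s_1(A)\le s_2(A)\le\cdots$ for the eigenvalues of $|A|$.

### Nodes

Assume that $H(k)$ is singular exactly on a finite set $Z=\{k_1,\dots,k_I\}$. Let $P_a$ be the projection onto $E_a=\ker H(k_a)$. Let $W_a$ be the inverse of $H(k_a)$ on $E_a^\perp$, extended by zero. Expand
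$$H(k_a+y)=H(k_a)+H_{a,1}(y)+H_{a,2}(y)+O(|y|^3)$$
in homogeneous terms, and put
$$h_a=P_aH_{a,1}P_a,\qquad h_a^{(2)}=P_a(H_{a,2}-H_{a,1}W_aH_{a,1})P_a.$$
We assume throughout that $h_a(y)$ is invertible on $E_a$ for $y\neq0$. Define
$$K_a=i\alpha\cdot\nabla_y+\beta h_a(y)\ \text{ on }L^2(\mathbb R^d;\mathbb S\otimes E_a),\qquad K=\bigoplus_aK_a.$$
The symbol of $K_a$ has square $|\xi|^2+h_a(y)^2$, so $K_a$ is globally elliptic [12, Ch. IV]. Hence it is essentially self-adjoint on $C_c^\infty$ and has compact resolvent. Also, $u\in L^2$ is Schwartz whenever $K_au$ is.

Put $q=\dim\ker K$ and $\gamma_*=s_{q+1}(K)>0$. We assume $q\ge1$.

This setting contains the ideal semimetals of [1], with the local basis change smooth as in the proofs there. For these, $h_a$ is a direct sum of irreducible Clifford cones. After orthogonal changes of coordinates and generators, a cone is $\sum_jb_jy_j\Gamma_j$, with $b_j>0$ and anticommuting self-adjoint unitaries $\Gamma_j$ of size $2^{\lfloor d/2\rfloor}$. Its contribution to $K_a^2$ is
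$$\sum_j(-\partial_j^2+b_j^2y_j^2+b_j\tau_j),\qquad\tau_j=i\alpha_j\beta\Gamma_j.\tag{1}$$
The $\tau_j$ are commuting involutions on a space of dimension $2^d$. Conjugation by $\alpha_j$ changes the sign of $\tau_j$ only, so every joint eigenspace is one-dimensional. Each cone therefore contributes one Gaussian zero mode, and $q$ is the count in [1].

### Grading

For odd $d$, let $J$ be a self-adjoint unitary multiple of $\alpha_1\cdots\alpha_d\beta$. For even $d$, if $H$ anticommutes with a constant self-adjoint unitary $\Gamma_0$ (chiral symmetry), let $J=\beta\Gamma_0$. In both cases $J$ anticommutes with $L_\kappa(H)$ and with each $K_a$.

Let $Z_\pm$ be the set of nodes for which $J$ has the eigenvalue $\pm1$ on $\ker K_a$. We call $H$ **pure** if $J$ is defined and $Z_+\cap Z_-=\emptyset$. An ideal semimetal with simple nodes is pure whenever $d$ is odd or $H$ is chiral.

Let $g(k)$ be the smallest singular value of $H(k)$. Let $d_g$ be the distance for the length element $g(k)|dk|$, and put $S=d_g(Z_+,Z_-)$. If $H$ is pure, then $S>0$.

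**Theorem 1 (optimal windows).** Let $L=L_\kappa(H)$ and $\kappa\to0$.

**(a)** For every $n$, $\kappa^{-1/2}s_n(L)\to s_n(K)$. The $q$ eigenvalues of $L$ closest to zero are
$$\kappa\mu_j+O(\kappa^{3/2}),\qquad j=1,\dots,q,$$
where the $\mu_j$ are the eigenvalues of the compression of $\bigoplus_a\beta h_a^{(2)}$ to $\ker K$.

**(b)** If $H$ is pure, then $\limsup\kappa\log s_q(L)\le-S$.

**(c)** In every dimension there is an ideal semimetal with $s_1(L)\sim d\kappa/4$. There is also a pure ideal semimetal with $\kappa\log s_j(L)\to-S$ for all $j\le q$.

### Disorder

Let $d\ge2$. Let $(V\psi)(x)=V_x\psi(x)$, where the $V_x$ are i.i.d. centered Hermitian matrices. We assume that they are bounded or have jointly Gaussian entries. No density is required.

Disorder shifts the positions and energies of the nodes. To keep the nodes at the Fermi level, we allow a deterministic counterterm from a space $\mathcal C$. This is a finite-dimensional real space of self-adjoint, translation-invariant, finite-range operators.

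In the **chiral case**, $H$, all $V_x$ and all elements of $\mathcal C$ anticommute with $\Gamma_0$. Let $\mathrm{Herm}_a$ be the space of Hermitian operators on $E_a$, restricted in the chiral case to those anticommuting with $\Gamma_0$.

A **symmetry** is a map $(U\psi)(x)=u\psi(\omega x)$, with $\omega\in GL_d(\mathbb Z)$ and $u$ unitary or antiunitary, that satisfies two conditions. It commutes with $H$ and with each element of $\mathcal C$, and $uV_0u^{-1}$ has the same law as $V_0$. It acts on momenta by $k\mapsto\pm\omega^Tk$, with the minus sign if $u$ is antiunitary.

We call $\mathcal C$ **sufficient** if there is a set $Z_0\subset Z$ whose images under symmetries cover $Z$ and for which the following map is onto:
$$\mathcal C\times(\mathbb R^d)^{Z_0}\to\bigoplus_{k_a\in Z_0}\mathrm{Herm}_a,\qquad(\Sigma,p)\mapsto\big(P_a\Sigma(k_a)P_a+h_a(p_a)\big)_a.\tag{2}$$

Fix real trigonometric polynomials $\theta_a$ with $\theta_a(k_b)=\delta_{ab}$. There are three basic examples.

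- The space $\{\sum_a\theta_a(k)M_a:M_a\in\mathrm{Herm}_a\}$ is always sufficient.
- If $d=3$ and the nodes are simple Weyl points related by symmetries, then $\mathcal C=\mathbb R\mathbf 1$ is sufficient, because the $h_a(p_a)$ span the traceless Hermitian matrices. Only the Fermi energy is adjusted.
- If $d=2$, the nodes are simple and we are in the chiral case, then $\mathcal C=\{0\}$ is sufficient, because $\dim\mathrm{Herm}_a=2$. Nothing is adjusted.

For small $p=(p_a)\in(\mathbb R^d)^I$, put $\tilde k_a=k_a+p_a$. Let $\theta_a^p$ be the linear combinations of the $\theta_b$ with $\theta_a^p(\tilde k_b)=\delta_{ab}$, and set
$$H^p(k)=H(k)+\sum_a\theta_a^p(k)\big(H(k_a)-H(\tilde k_a)\big).$$
Then $H^p=H+O(|p|)$ and $H^p(\tilde k_a)=H(k_a)$. So $H^p$ is a periodic semimetal with slightly displaced nodes.

**Theorem 2 (disordered semimetals).** Let $\mathcal C$ be sufficient and fix an integer $m\ge1$. There are constants $C,c,\varepsilon_0,R_0>0$ with the following property. Let $R\ge R_0$ be an integer, let $\lambda>0$, and suppose that
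$$\varepsilon:=\lambda w\sqrt{\log R}\le\varepsilon_0,\qquad w=\begin{cases}1,&d\ge3,\\ \sqrt{\log R},&d=2.\end{cases}$$
Then there are deterministic $\Sigma\in\mathcal C$ and $p$ with
$$\|\Sigma\|+|p|\le C\varepsilon(\varepsilon+R^{-1}),\tag{3}$$
and an event $\Omega$ with $\mathbb P(\Omega)\ge1-R^{-m}$. For all $\kappa\in[R^{-1},1]$, the operators $\mathcal L=L_\kappa(H+\Sigma+\lambda V)$ and $L^p=L_\kappa(H^p)$ satisfy the following.

**(a)** On $\Omega$, for every $n\ge1$,
$$|s_n(\mathcal L)-s_n(L^p)|\le C\varepsilon\big(s_n(L^p)+\sqrt\kappa\big).$$

**(b)** Let $\delta>0$. If $\varepsilon$ and $\kappa$ are below a threshold depending on $\delta$, then on $\Omega$
$$s_q(\mathcal L)\le\delta\sqrt\kappa,\qquad s_{q+1}(\mathcal L)\ge(\gamma_*-\delta)\sqrt\kappa.$$

**(c)** Suppose $H$ is pure, and either $d=3$, or $d=2$ and we are in the chiral case. For small $\varepsilon,\kappa$ and all $t>0$,
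$$\mathbb P\big(\Omega\cap\{s_q(\mathcal L)>t\lambda\kappa^{d/4}+C\kappa^m\}\big)\le Ce^{-ct^2}.$$

**(d)** Parts (b) and (c) remain true if $\Sigma$ is replaced by a deterministic $\Sigma'\in\mathcal C$ with $\|\Sigma'-\Sigma\|/\sqrt\kappa$ sufficiently small. In particular, taking $R=\lceil1/\kappa\rceil$, no counterterm is needed when $\varepsilon\kappa^{-1/4}$ is small.

**Example.** Take
$$H(k)=\sin k_1\,\sigma_1+\sin k_2\,\sigma_2+(\cos k_1+\cos k_2+\cos k_3-2)\sigma_3$$
with a scalar potential $V$. The symmetry $u=\sigma_3$, $\omega=-1$ exchanges the two Weyl points, and $\gamma_*=\sqrt2$. Fix a small $\delta>0$. For each small $\lambda$ there is an energy $E_\lambda$ such that the following holds with probability at least $1-e^{-c/\lambda^2}$. For all $\kappa\in[e^{-c/\lambda^2},c]$, the localizer of $H+\lambda V-E_\lambda$ has exactly two eigenvalues of modulus less than $(\sqrt2-\delta)\sqrt\kappa$, and both have modulus at most $\delta\sqrt\kappa$.

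**Proposition 3 (optimality of the range).** Let $d\ge3$ and $0<\lambda\le1$, and let the $V_x$ be scalar standard Gaussians. Let $\Sigma\in\mathcal C$ be deterministic with $\|\Sigma\|\le1$, and let $p$ be small. There are constants $C,c>0$ such that, if $\kappa\le e^{-C/\lambda^2}$ and $n=\lceil\kappa^{-(d-1)/2}\rceil$, then
$$s_n(L^p)\ge c\kappa^{1/3},\qquad\mathbb P\big(s_n(\mathcal L)\le\kappa^{2/5}\big)\ge1-C\sqrt\kappa.$$

So a comparison as in Theorem 2(a), with small relative error, fails below the scale $e^{-C/\lambda^2}$. I do not claim optimality of the range for part (b) alone, or for $d=2$.

## 3. Harmonic approximation

We need a version of the standard harmonic approximation [1, 13] that is uniform in $p$. Since
$$(L^p)^2=\kappa^2|X|^2+(H^p)^2+\kappa\sum_j\alpha_j\beta[X_j,H^p],$$
we have
$$\|L^p\psi\|^2=\kappa^2\||X|\psi\|^2+\|H^p\psi\|^2+O(\kappa)\|\psi\|^2.\tag{4}$$
If $\tilde k_a$ is a node nearest to $k$, then, uniformly for small $p$,
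$$|H^p(k)v|\ge c\big(|k-\tilde k_a||v|+|P_a^\perp v|\big).\tag{5}$$
Away from the nodes this is clear. For small $r=|k-\tilde k_a|$, projecting $H^p(k)v$ onto $E_a^\perp$ and onto $E_a$ gives
$$|P_a^\perp v|\le C\big(|H^pv|+r|v|\big),\qquad r|P_av|\le C\big(|H^pv|+r|P_a^\perp v|+r^2|v|\big).$$
These two bounds imply (5).

Near the $a$-th node write $k=\tilde k_a+\sqrt\kappa\,y$. For $u=(u_a)\in C_c^\infty$, let $\iota u$ be the function on $\mathbb T^d$ that equals
$$\kappa^{-d/4}\big(u_a-\sqrt\kappa\,W_aH_{a,1}u_a\big)(y)$$
near each node and vanishes elsewhere.

**Lemma 4.** Let $(\kappa,p)\to0$.

1. We have $\|\iota u\|\to\|u\|$ and $\|\kappa^{-1/2}L^p\iota u-\iota Ku\|\to0$.
2. Suppose that $\|\psi\|=1$ and $\|(\kappa^{-1/2}L^p-\nu)\psi\|\to0$ along a sequence. Cut $\psi$ off to fixed neighborhoods of the nodes and rescale unitarily to the variable $y$. A subsequence then converges in $L^2$ to a unit vector $u$ with $Ku=\nu u$.
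3. For each $n$, $\kappa^{-1/2}s_n(L^p)\to s_n(K)$.

*Proof.* Locally uniformly in $y$,
$$\kappa^{-1/2}L^p=\kappa^{-1/2}\beta H(k_a)+i\alpha\cdot\nabla_y+\beta H_{a,1}(y)+o(1).$$
The second term in $\iota u$ cancels $\beta P_a^\perp H_{a,1}u_a$. This gives part 1.

In part 2, (4) and (5) show that $\psi$ has mass $O(\kappa)$ away from the nodes. They also show that the rescaled functions satisfy
$$\|\nabla u_a\|+\||y|u_a\|\le C,\qquad\|P_a^\perp u_a\|\le C\sqrt\kappa.$$
Rellich's theorem gives a strongly convergent subsequence. Testing against $\iota v$ gives $\langle Kv,u\rangle=\nu\langle v,u\rangle$ for all $v\in C_c^\infty$. Hence $Ku=\nu u$.

Part 1 and min–max give $\limsup\kappa^{-1/2}s_n(L^p)\le s_n(K)$. For the reverse inequality, apply part 2 to the first $n$ orthonormal eigenvectors of $L^p$. Their limits are orthonormal eigenvectors of $K$. ∎

## 4. Proof of Theorem 1

### Part (a)

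The first assertion is Lemma 4. For the second, let $u_0\in\ker K_a$ be an eigenvector of the compression of $\beta h_a^{(2)}$, with eigenvalue $\mu$. Then $(\mu-\beta h_a^{(2)})u_0\perp\ker K_a$. So there is a Schwartz function $v$ with
$$K_av=(\mu-\beta h_a^{(2)})u_0.$$
Put $u_1=v-W_aH_{a,1}u_0$, and expand
$$(L-\kappa\mu)(u_0+\sqrt\kappa\,u_1+\kappa u_2)$$
in powers of $\sqrt\kappa$. The coefficients of $1$ and $\sqrt\kappa$ vanish. The coefficient of $\kappa$ is
$$\beta H(k_a)u_2+(i\alpha\cdot\nabla+\beta H_{a,1})u_1+(\beta H_{a,2}-\mu)u_0.$$
Its $P_a$-component is $K_av+(\beta h_a^{(2)}-\mu)u_0=0$. A suitable Schwartz function $u_2$ cancels its $P_a^\perp$-component.

Do this for an orthonormal eigenbasis, rescale, and apply fixed cutoffs in $k$. We obtain $q$ asymptotically orthonormal vectors with $\|(L-\kappa\mu_j)\psi_j\|=O(\kappa^{3/2})$. Hence a value $\mu$ of multiplicity $r$ produces at least $r$ eigenvalues within $O(\kappa^{3/2})$ of $\kappa\mu$. Since $s_{q+1}(L)\sim\gamma_*\sqrt\kappa$, these are exactly the $q$ eigenvalues closest to zero.

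### Part (b)

The idea comes from Helffer and Sjöstrand's treatment of the Witten complex [14]. Wells of the wrong grading do not obstruct Agmon decay.

Let $\nu\ne0$ be one of the $q$ small eigenvalues, so $\nu=O(\kappa)$. The two $J$-components of an eigenvector have equal norms. This gives unit vectors with
$$J\psi_\pm=\pm\psi_\pm,\qquad L\psi_\pm=\nu\psi_\mp.$$

Fix $\delta\in(0,1)$. Let $\phi$ be a Lipschitz function on $\mathbb T^d$ with $|\nabla\phi|\le(1-\delta)g$. Assume it is constant on each of some disjoint balls $B_a$ around the nodes. We claim that $f=e^{\phi/\kappa}\psi_\pm$ satisfies, for small $\kappa$,
$$\|f\|^2\le2\sum_{k_a\in Z_\pm}\|f\|_{L^2(B_a)}^2,\qquad\|Lf\|\le C\|f\|.\tag{6}$$

Choose a fixed smooth partition $\chi_0^2+\sum_a\chi_a^2=1$, with $\chi_a$ supported in $B_a$ and equal to $1$ near $k_a$. The operator $L^2$ is $-\kappa^2\Delta$ plus a Hermitian matrix potential. The Agmon and IMS identities therefore give
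$$\nu^2\|f\|^2+\||\nabla\phi|f\|^2=\|Lf\|^2=\sum_{a=0}^I\|L\chi_af\|^2+O(\kappa^2)\|f\|^2.\tag{7}$$
The first equality proves the second bound in (6).

On the support of $\nabla\phi$ we have $\chi_0=1$, and on the support of $\chi_0$ we have $g\ge c$. Hence (4) gives
$$\|L\chi_0f\|^2-\||\nabla\phi|f\|^2\ge c\|\chi_0f\|^2.$$
If $k_a\notin Z_\pm$, then $\|L\chi_af\|^2\ge c\kappa\|\chi_af\|^2$. Otherwise Lemma 4(2) would produce a unit vector in $\ker K_a$ with $J=\pm1$. Inserting both bounds in (7) yields
$$\|\chi_0f\|^2+\sum_{k_a\notin Z_\pm}\|\chi_af\|^2\le C\kappa\|f\|^2.$$
This proves (6). In particular, $Z_+$ and $Z_-$ are nonempty.

Now take $\phi=(1-\delta)F(d_g(\cdot,Z_+))$. Here $F(0)=0$, $F'=0$ within distance $\delta$ of the numbers $d_g(k_a,Z_+)$, and $F'=1$ elsewhere. Then $\phi$ is constant near each node and vanishes near $Z_+$. Near $Z_-$ it is at least $(1-\delta)(S-2I\delta)$.

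For $f=e^{\phi/\kappa}\psi_+$, (6) gives $\|f\|+\|Lf\|\le C$. Therefore
$$|\nu|\,\|e^{\phi/\kappa}\psi_-\|=\|Lf-i(\alpha\cdot\nabla\phi)f\|\le C.$$
By (6) with zero weight, at least half the mass of $\psi_-$ lies in the balls around $Z_-$. Thus
$$|\nu|\le C_\delta e^{-(1-\delta)(S-2I\delta)/\kappa}.$$
Since $\delta$ is arbitrary, (b) follows.

### Part (c)

Take $d+1$ anticommuting self-adjoint unitaries of size $2^{\lceil d/2\rceil}$, and let
$$H(k)=\sum_{j=1}^d\sin k_j\,\Gamma_j+\sum_{j=1}^d(1-\cos k_j)\,\Gamma_{d+1}.$$
The only node is $0$. It carries one cone for even $d$ and two for odd $d$. Here $h^{(2)}=\frac12|y|^2\Gamma_{d+1}$. By (1), the zero modes have profile $e^{-|y|^2/2}$, for which the mean of $|y|^2$ is $d/2$. The involution $\beta\Gamma_{d+1}$ commutes with every $\tau_j$, so it preserves $\ker K$. Hence $|\mu_j|=d/4$ for all $j$.

For the second example, take irreducible generators and
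$$H(k)=\sum_jf(k_j)\Gamma_j,\qquad f(t)=\cos t-\tfrac12.$$
All nodes are simple and $H$ is chiral for even $d$, so $H$ is pure. The integrals of $|f|$ over the two arcs between its zeros are $S_1=\sqrt3-\pi/3$ and $S_1+\pi$. Since $g(k)\ge|f(k_j)|$ for each $j$, we have $S\ge S_1$. Moreover,
$$L^2=\sum_j\big(-\kappa^2\partial_j^2+f(k_j)^2+\kappa\tau_jf'(k_j)\big).$$
On a joint eigenspace of the $\tau_j$, each summand is $D^*D$ or $DD^*$, where $D=\kappa\partial+f$ on the circle. Its inverse is
$$(D^{-1}v)(k)=-\frac1\kappa\int_0^\infty\exp\Big(\frac1\kappa\int_k^{k+t}f\Big)v(k+t)\,dt.$$
Since $\int_k^{k+t}f\le S_1-\pi\lfloor t/2\pi\rfloor$, we get $\|D^{-1}\|\le C\kappa^{-1}e^{S_1/\kappa}$. Hence $s_1(L)\ge c\kappa e^{-S_1/\kappa}$. Together with (b), this forces $S=S_1$ and proves the claim. ∎

## 5. Correctors

We construct approximate zero-energy solutions of the random Hamiltonian that are uniformly close to the Bloch waves at the nodes. Such solutions give a resolvent bound at energy scale $\eta$. That bound and concentration of measure then give new solutions at scale $\eta/2$.

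Correctors and sensitivity estimates are borrowed from stochastic homogenization [15]. The scale-by-scale choice of counterterms is borrowed from renormalization theory, as in [6].

Let $V^R$ be the $R$-periodic extension of $V$ from $(-R/2,R/2]^d$. Put
$$\Lambda=(\mathbb Z/R\mathbb Z)^d,\qquad\mathcal H=H+\Sigma+\lambda V^R.$$
For an $R$-periodic finite-range operator $B$, let $B[k]=e^{-ik\cdot X}Be^{ik\cdot X}$, acting on functions on $\Lambda$. Write $\mathcal H_a=\mathcal H[\tilde k_a]$. Brackets $\langle\cdot\rangle$ denote the average over $\Lambda$.

A **$(\delta,\eta)$-corrector** at node $a$, for the parameters $(\Sigma,p)$, is a matrix function $\Phi=\Phi P_a$ on $\Lambda$ with
$$\|\Phi-P_a\|_\infty\le\delta,\qquad\|\mathcal H_a\Phi\|_\infty\le\delta\eta.$$

### 5.1 Correctors remove the potential

**Lemma 5.** Let $\delta$ be small and $\eta\le1$. Suppose that $|p|,\|\Sigma\|,\lambda\|V^R\|\le\delta$, and that each node has a $(\delta,\eta)$-corrector $\Phi_a$. Set
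$$T=1+\sum_a(\Phi_a(X)-P_a)\theta_a^p.$$
Then $T-1$ has uniformly bounded hopping range and matrix elements $O(\delta)$, and
$$\|\mathcal HT\psi-H^p\psi\|\le C\delta\big(\|H^p\psi\|+\eta\|\psi\|\big).\tag{8}$$
If $\eta\ge2/R$, then also, for every $k$,
$$\|(\mathcal H[k]-i\eta/2)^{-1}\|_{\ell^2(\Lambda)\to\ell^\infty(\Lambda)}\le Cw.\tag{9}$$

*Proof.* Put
$$\psi_a=P_a\theta_a^p\psi,\qquad r=\psi-\sum_a\psi_a,\qquad\nabla_z\psi_a=\psi_a(\cdot+z)-e^{i\tilde k_a\cdot z}\psi_a.$$
Near $\tilde k_b$, the multiplier defining $r$ is $P_b^\perp+O(|k-\tilde k_b|)$. The multiplier defining $\nabla_z\psi_a$ vanishes at every node. So (5) gives
$$\|r\|+\|\nabla_z\psi_a\|\le C_z\|H^p\psi\|.\tag{10}$$

We have $T\psi=r+\sum_a\Phi_a\psi_a$. For an operator $B$ with hopping coefficients $B_z(x)$,
$$B(\Phi\psi_a)(x)=(B[\tilde k_a]\Phi)(x)\,\psi_a(x)+\sum_zB_z(x)\Phi(x+z)\,\nabla_z\psi_a(x).$$
Apply this to $(B,\Phi)=(\mathcal H,\Phi_a)$ and to $(H^p,P_a)$, and subtract. The first terms are $O(\delta\eta)|\psi_a|$ and $0$, respectively. The coefficients in the two sums differ by $O(\delta)$. Finally, $\|(\mathcal H-H^p)r\|\le C\delta\|r\|$. With (10), this proves (8).

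The same proof applies when $e^{-ik\cdot x}\psi$ is $R$-periodic and norms are taken over one period. Consequently,
$$(\mathcal H[k]-i\eta/2)\,T[k]=(1+E)(H^p[k]-i\eta/2),\qquad\|E\|\le C\delta\le\tfrac12.$$
The resolvent in (9) is therefore $T[k](H^p[k]-i\eta/2)^{-1}(1+E)^{-1}$. The operator $T[k]$ is uniformly bounded on $\ell^\infty$. By Fourier series, Cauchy–Schwarz and (5),
$$\|(H^p[k]-i\eta/2)^{-1}\|_{2\to\infty}^2\le\frac C{R^d}\sum_{k'}\frac1{\min_a|k'-\tilde k_a|^2+R^{-2}}\le Cw^2.$$
Here $k'$ runs over the grid $k+(2\pi/R)\mathbb Z^d$ in $\mathbb T^d$. ∎

### 5.2 Concentration

The next lemma follows from the transportation inequalities of Marton [16] and Talagrand [17].

**Lemma 6.** Let $V=(V_y)$ be finitely many of our random matrices. Let $\Omega,\Omega'$ be events with $\mathbb P(\Omega')\ge\frac12$. Suppose that a bounded measurable function $f$ satisfies
$$|f(V)-f(V')|\le\sum_y\big(a_y(V)+b_y(V')\big)\|V_y-V'_y\|\qquad(V\in\Omega,\ V'\in\Omega'),$$
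with measurable nonnegative weights obeying $\|a(V)\|_{\ell^2},\|b(V')\|_{\ell^2}\le\sigma$. Then
$$\mathbb P\big(\Omega\cap\{|f-\mathbb E[f\mid\Omega']|>t\sigma\}\big)\le Ce^{-ct^2}.$$
The constants depend only on the single-site law.

*Proof.* Let $B$ be an event of positive probability. We first couple $Y\sim\mathbb P(\cdot\mid B)$ with $V\sim\mathbb P$ so that $\Delta_y=\|Y_y-V_y\|$ satisfies
$$\mathbb E\sum_y\big(\mathbb E[\Delta_y\mid V]^2+\mathbb E[\Delta_y\mid Y]^2\big)\le C\log\frac1{\mathbb P(B)}.\tag{11}$$
The relative entropy of $\mathbb P(\cdot\mid B)$ is $\log(1/\mathbb P(B))$.

For a standard Gaussian measure, the squared quadratic Wasserstein distance is at most twice the relative entropy [17]. This gives (11) in the Gaussian case.

In the bounded case we use Marton's coupling. Order the sites. Let $r_y$ be the density of $Y_y$ given $Y_{<y}$, relative to the single-site law. Draw the pairs $(V_y,Y_y)$ successively from maximal couplings. Then
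$$\mathbb P(V_y\ne Y_y\mid Y)=(1-1/r_y(Y_y))_+,\qquad\mathbb P(V_y\ne Y_y\mid V)=\mathbb E[(1-r_y(V_y))_+\mid V].$$
Now (11) follows from Jensen's inequality, the chain rule for entropy, and
$$(1-r)_+^2+r(1-1/r)_+^2=\frac{(1-r)^2}{\max(1,r)}\le2(r\log r-r+1).$$

To prove the lemma, we may assume that $f$ is real and consider only the upper tail. Take $B=\Omega\cap\{f-\mathbb E[f\mid\Omega']>t\sigma\}$. Couple $Y\sim\mathbb P(\cdot\mid B)$ and $Y'\sim\mathbb P(\cdot\mid\Omega')$ to the same $V$ as in (11), conditionally independently given $V$.

Then $\|Y_y-Y'_y\|\le\Delta_y+\Delta'_y$. Also $\mathbb E[\Delta'_y\mid Y]=\mathbb E[\mathbb E[\Delta'_y\mid V]\mid Y]$, and likewise with the roles exchanged. Cauchy–Schwarz and Jensen give
$$t\sigma\le\mathbb E[f(Y)-f(Y')]\le C\sigma\Big(1+\sqrt{\log(1/\mathbb P(B))}\Big).$$
This is the required bound. ∎

### 5.3 Induction on scales

**Proposition 7.** In the setting of Theorem 2, there are a constant $A$ and deterministic parameters $(\Sigma,p)$ satisfying (3) such that, with probability at least $1-R^{-m-1}$, every node has an $(A\varepsilon,2/R)$-corrector.

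*Proof.* Put $M=m+1+\log_2(2I)$, and fix a linear right inverse of (2). Outside an event of probability $R^{-M}$,
$$\lambda\|V^R\|\le C\varepsilon.\tag{12}$$

We will choose $\eta_0$ small, then $A$ large, then $\varepsilon_0$ small. Until that choice is made, constants are independent of $\eta_0$, $A$ and the induction step, provided $A$ is large and $A^2\varepsilon$ is small. Put
$$\eta_n=2^{-n}\eta_0,\qquad\varepsilon'=(1+A\eta_0+A^2\varepsilon)\,\varepsilon.$$

As long as $\eta_n\ge1/R$, we construct deterministic parameters $(\Sigma_n,p_n)$ with two properties.

- They start at zero, and the $n$-th increment has size at most $C_1A\varepsilon\eta_n$. In particular, $\|\Sigma_n\|+|p_n|\le C_1A\varepsilon\eta_0$.
- Let $\Omega_n$ be the event that (12) holds and all nodes have $(A\varepsilon,\eta_n)$-correctors for $(\Sigma_n,p_n)$. Then $\mathbb P(\Omega_n^c)\le(2I)^nR^{-M}$.

Since $n\le\log_2R$, the last bound is at most $R^{-m-1}$. For $n=0$ we can use $\Phi=P_a$, provided $A\ge C/\eta_0$.

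Assume both properties for $n$, and let $\eta=\eta_{n+1}\ge1/R$. Fix $k_a\in Z_0$. With the parameters $(\Sigma_n,p_n)$, define
$$G=(\mathcal H_a-i\eta)^{-1},\qquad\Psi=-i\eta\,GP_a,$$
where $P_a$ is regarded as a constant function on $\Lambda$. Then, for every potential,
$$\mathcal H_a\Psi=i\eta(\Psi-P_a),\qquad\langle|\Psi v|^2\rangle\le|v|^2.\tag{13}$$

*Step 1: $\Psi$ is nearly constant.* Let $\mu$ be a median of $\|\Psi\|_\infty$, and put $\Omega'=\{\|\Psi\|_\infty\le\mu\}$. This event is translation invariant, so
$$F=\mathbb E[\Psi(x)\mid\Omega']$$
does not depend on $x$. The resolvent identity gives
$$\Psi_V(x)-\Psi_{V'}(x)=\lambda\sum_yG_V(x,y)(V'_y-V_y)\Psi_{V'}(y).$$
For $V\in\Omega_n$, (9) gives $\sum_y\|G_V(x,y)\|^2\le Cw^2$. So Lemma 6 applies to each entry of $\Psi(x)$, with $\sigma=C\lambda\mu w$.

Take $t=C\sqrt{\log R}$ and a union bound over $x$. On $\Omega_n$, apart from an event of probability $R^{-M}$,
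$$\|\Psi-F\|_\infty\le C\mu\varepsilon.$$
We work on this event from now on. By (13), $\|F\|\le1+C\mu\varepsilon$. Hence $\|\Psi\|_\infty\le1+2C\mu\varepsilon$ with probability greater than $\frac12$. Since $\mu$ is a median, $\mu\le1+2C\mu\varepsilon$, and so $\mu\le2$. Thus
$$\|\Psi-F\|_\infty\le C_0\varepsilon,\tag{14}$$
with $C_0$ independent of $A$.

*Step 2: the residual is nearly a constant Hermitian matrix.* Let $\Phi$ be a corrector from step $n$. Then
$$(\mathcal H_a-i\eta)(\Psi-\Phi)=i\eta(\Phi-P_a)-\mathcal H_a\Phi.$$
The right side is pointwise at most $3A\varepsilon\eta$, so $\langle|(\Psi-\Phi)v|^2\rangle^{1/2}\le3A\varepsilon|v|$. For $A\ge C_0$, this and (14) give
$$\|F-P_a\|\le5A\varepsilon.$$

Next, average the first equation in (13). Using (12), (14) and the bound on $(\Sigma_n,p_n)$, we find
$$H(k_a)F=O(\varepsilon+A\varepsilon\eta_0).$$
Hence $P_a^\perp F=O(\varepsilon')$.

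The matrix $F_0=P_aF$ is invertible on $E_a$. Put $\Psi'=\Psi F_0^{-1}$ and $\zeta_a=i\eta(P_a-F_0^{-1})$. Then $\zeta_a$ is a deterministic operator on $E_a$, and, in the supremum norm,
$$\Psi'=P_a+O(\varepsilon'),\qquad\mathcal H_a\Psi'=\zeta_a+O(\varepsilon'\eta),\qquad\|\zeta_a\|\le10A\varepsilon\eta.\tag{15}$$

The matrix $\langle\Psi'^*\mathcal H_a\Psi'\rangle$ is Hermitian and equals $\zeta_a+O(\varepsilon'\eta)$. We may therefore replace $\zeta_a$ by its Hermitian part. In the chiral case, we also replace $\Psi'$ by $\frac12(\Psi'+\Gamma_0\Psi'\Gamma_0)$ and $\zeta_a$ by $\frac12(\zeta_a-\Gamma_0\zeta_a\Gamma_0)$. Then (15) still holds, and $\zeta_a\in\mathrm{Herm}_a$.

*Step 3: cancel the residual.* Use the fixed right inverse of (2) to choose $(\Sigma',p')$ with
$$P_a\Sigma'(k_a)P_a+h_a(p'_a)=-\zeta_a\qquad(k_a\in Z_0).$$
For each other node $k_b$, use a fixed symmetry taking some $k_a\in Z_0$ to $k_b$, and put $p'_b=\pm\omega^Tp'_a$. Set
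$$(\Sigma_{n+1},p_{n+1})=(\Sigma_n+\Sigma',\,p_n+p').$$
By (15), the increment is at most $C_1A\varepsilon\eta$, where $C_1$ depends only on the right inverse and the symmetries.

For $k_a\in Z_0$, the difference $\mathcal H_a^{\rm new}-\mathcal H_a$ is translation invariant, with coefficients $O(A\varepsilon\eta)$. On constants it acts as
$$Y+O(A^2\varepsilon^2\eta),\qquad Y=\Sigma'(k_a)+H_{a,1}(p'_a).$$
Define $\Phi^{\rm new}=\Psi'-W_aYP_a$. On constants, $\mathcal H_a^{\rm new}$ acts as $H(k_a)+O(A\varepsilon)$. Therefore
$$\mathcal H_a^{\rm new}\Phi^{\rm new}=\zeta_a+YP_a-P_a^\perp YP_a+O(\varepsilon'\eta)=O(\varepsilon'\eta).$$
Also $\Phi^{\rm new}=P_a+O(\varepsilon')$. So $\Phi^{\rm new}$ is a $(C_2\varepsilon',\eta)$-corrector for some constant $C_2\ge1$.

Choose $\eta_0\le1/(3C_2)$, then $A\ge3C_2$, then $\varepsilon_0\le1/(3C_2A)$, also meeting the earlier requirements on $A$ and $\varepsilon$. Take $R_0\ge1/\eta_0$ large. With these choices, $C_2\varepsilon'\le A\varepsilon$.

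*Step 4: the remaining nodes.* Suppose $\Phi$ is a corrector at $k_a$ for the potential $V^R$. Then $u\Phi(\omega\,\cdot)u^{-1}$ is a corrector at $k_b$ for the potential $uV^R_{\omega\,\cdot}u^{-1}$, which has the same law. So the failure probability at $k_b$ equals that at $k_a$. Consequently,
$$\mathbb P(\Omega_{n+1}^c)\le I\big(\mathbb P(\Omega_n^c)+R^{-M}\big)\le(2I)^{n+1}R^{-M}.$$
This closes the induction. At its last step, $\eta_n<2/R$.

*Step 5: the bound (3).* The final parameters are $O(\varepsilon)$, with $A$ now fixed. Since $V$ is centered, Chebyshev's inequality gives a potential in $\Omega_n$ with $\|\langle V^R\rangle\|\le CR^{-d/2}$. For its correctors,
$$O(\varepsilon/R)=P_a\langle\mathcal H_a\Phi_a\rangle=P_a\Sigma(k_a)P_a+h_a(p_a)+O(\varepsilon^2+\lambda R^{-d/2}).$$
The parameters are determined by the fixed right inverse of (2), because every increment is. This gives (3). ∎

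## 6. Proof of Theorem 2

Let $\Omega$ be the event that the correctors of Proposition 7 exist and that
$$\|V_x\|\le C\sqrt{\log(R+|x|)}\qquad\text{for all }x\in\mathbb Z^d.$$
For large $C$, a union bound gives $\mathbb P(\Omega)\ge1-R^{-m}$. On $\Omega$, the operator $\mathcal L$ is self-adjoint on $\mathrm{Dom}|X|$ and has compact resolvent.

### Parts (a) and (b)

The difference $V_x-V_x^R$ vanishes for $|x|<R/2$. So on $\Omega$,
$$\lambda\|V_x-V_x^R\|\le C\varepsilon|x|/R\le C\varepsilon\kappa|x|.$$
Let $T$ be the operator of Lemma 5. Then $T-1$ has norm $O(\varepsilon)$ on $\ell^2$, on $\ell^4$, and on $\mathrm{Dom}|X|$ with its graph norm. In particular, $T$ is a bijection of this domain. We have
$$\mathcal LT-L^p=\kappa\,\alpha\cdot X(T-1)+\beta(\mathcal HT-H^p)+\lambda\beta(V-V^R)T.$$
Use (8) with $\eta=2/R\le2\kappa$, and then (4). This gives
$$\|\mathcal LT\psi-L^p\psi\|\le C\varepsilon\big(\|L^p\psi\|+\sqrt\kappa\|\psi\|\big).\tag{16}$$
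Part (a) now follows from the min–max formula
$$s_n(\mathcal L)=\min_{\dim E=n}\ \max_{0\ne\psi\in E}\frac{\|\mathcal LT\psi\|}{\|T\psi\|}.$$
Part (b) follows from (a), (3) and Lemma 4(3).

### Part (c)

*Reduction to finitely many variables.* Let $R'\ge R$. If $V\in\Omega$, then $V^{R'}\in\Omega$. Moreover,
$$\sup_x\frac{\|V_x-V^{R'}_x\|}{1+|x|}\to0\qquad(R'\to\infty),$$
so the corresponding values of $s_q$ converge. By Fatou's lemma, it suffices to treat $V^{R'}$ with constants independent of $R'$. This potential has a translation-invariant law and depends on finitely many independent variables.

*Reduction to matrix elements between different nodes.* Fix a small $\delta>0$. Take orthonormal bases of the spaces $\ker K_a$, cut them off at a large radius, and apply $\iota$. For small $\kappa$ and $\varepsilon$, Lemma 4 gives deterministic vectors $\phi_1,\dots,\phi_q$ with these properties:

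- Their Gram matrix is $1+O(\delta)$.
- They satisfy $\|L^p\phi_j\|\le\delta\sqrt\kappa$.
- Each has $J\phi_j=\pm\phi_j$ and Fourier support within distance $\delta$ of a node in $Z_\pm$.

On $\Omega$, let $\Pi$ be the spectral projection of $\mathcal L$ onto its $q$ small eigenvalues. By (16), $\|\mathcal LT\phi_j\|\le C\delta\sqrt\kappa$. Part (b) then gives $\|(1-\Pi)\phi_j\|\le C\delta$. So the $\Pi\phi_j$ form a nearly orthonormal basis of $\operatorname{Ran}\Pi$, and
$$s_q(\mathcal L)\le C\max_{i,j}|\langle\phi_i,\mathcal L\Pi\phi_j\rangle|.\tag{17}$$
The operator $\mathcal L\Pi$ anticommutes with $J$. By purity, only pairs belonging to different nodes $k_a\ne k_b$ contribute. Fix such a pair.

Choose $\varphi\in C_c^\infty(-\gamma_*/2,\gamma_*/2)$ with $\varphi(t)=t$ for $|t|\le\gamma_*/4$, and put
$$f(V)=\sqrt\kappa\,\langle\phi_i,\varphi(\mathcal L/\sqrt\kappa)\phi_j\rangle.$$
This function is bounded, and on $\Omega$ it equals the matrix element in (17).

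*The mean.* Choose $l$ with $e^{i(k_a-k_b)_l}\ne1$, and let $(\tau\psi)(x)=\psi(x+e_l)$. Put
$$B(\xi)=\mathbb E\,\varphi(\kappa^{-1/2}\mathcal L+\xi\alpha_l).$$
Fourier inversion and Duhamel's formula give $\|B^{(n)}(\xi)\|\le C\int|s|^n|\hat\varphi(s)|\,ds$. Translation invariance of the law gives $\tau^rB(0)\tau^{-r}=B(r\sqrt\kappa)$ for integers $r$. Writing $\mathcal DY=\tau Y\tau^{-1}-Y$, we obtain
$$\|\mathcal D^{2m}B(0)\|\le C\kappa^m.$$

Let $Q_a,Q_b$ be the Fourier projections onto the $\delta$-balls around $k_a,k_b$. They commute with $\tau$. For $Y=Q_aYQ_b$,
$$\|\mathcal DY\|\ge\big(|e^{i(k_a-k_b)_l}-1|-2\delta\big)\|Y\|\ge c\|Y\|.$$
Hence $\|Q_aB(0)Q_b\|\le C\kappa^m$, and so $|\mathbb Ef|\le C\kappa^m$. Since $\mathbb P(\Omega^c)\le\kappa^m$, we also have
$$|\mathbb E[f\mid\Omega]|\le C\kappa^m.\tag{18}$$

*The fluctuations.* Let $V\in\Omega$ and $|z|=\gamma_*\sqrt\kappa/2$. Put $\psi_{j,z}=(z-\mathcal L)^{-1}\phi_j$ and $v=T^{-1}\psi_{j,z}$. By (b),
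$$\|\mathcal L\psi_{j,z}\|+\sqrt\kappa\|\psi_{j,z}\|\le C.$$
Then (16) and (4) give
$$\|H^pv\|+\sqrt\kappa\|v\|+\kappa\||X|v\|\le C.$$
Apply the Hausdorff–Young and Hölder inequalities, together with (5). Since $d\le3$,
$$\|\psi_{j,z}\|_{\ell^4}\le C\|\hat v\|_{L^{4/3}}\le C\Big(\int_{\mathbb R^d}\frac{dk}{(|k|^2+\kappa)^2}\Big)^{1/4}\le C\kappa^{d/8-1/2}.$$
The mass of $\psi_{j,z}$ outside the central period cube is at most $C(\kappa R')^{-2}\le C$. Therefore the periodized density
$$\rho_{j,z}(y)=\sum_{x\equiv y\ (\mathrm{mod}\ R')}|\psi_{j,z}(x)|^2$$
has $\ell^2$ norm at most $C\kappa^{d/4-1}$.

For $V,V'\in\Omega$, the resolvent identity gives
$$f(V)-f(V')=\frac\lambda{2\pi i}\oint z\,\big\langle\psi^V_{i,\bar z},\,\beta(V-V')\psi^{V'}_{j,z}\big\rangle\,dz.$$
So Lemma 6 applies with $\Omega'=\Omega$ and
$$a_y=b_y=C\lambda\sqrt\kappa\oint\big(\rho_{i,z}(y)+\rho_{j,z}(y)\big)|dz|,\qquad\sigma=C\lambda\kappa^{d/4}.$$
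Combining this with (17) and (18) proves (c).

### Part (d)

Replacing $\Sigma$ by $\Sigma'$ replaces $\varepsilon$ in (16) by $\varepsilon+\|\Sigma'-\Sigma\|/\sqrt\kappa$. It preserves the grading and translation covariance. The proofs of (b) and (c) therefore apply unchanged. The last assertion follows from (3). ∎

## 7. Proof of Proposition 3

*The periodic operator.* Let $C\sqrt\kappa\le E\le c$. Cover the $CE$-neighborhood of the nodes by $O((E^2/\kappa)^d)$ disjoint cubes of side $c\kappa/E$. Suppose $\hat\psi$ has mean zero on every cube. Then (4), (5) and Poincaré's inequality give $\|L^p\psi\|\ge E\|\psi\|$.

So $L^p$ has at most $C(E^2/\kappa)^d$ eigenvalues in $(-E,E)$. For $E=c\kappa^{1/3}$ with $c$ small, this number is less than $n$, because $d/3\le(d-1)/2$.

*The random operator.* We use Wegner's lower bound on the density of states, following the idea of [18, 19].

Fix a large integer $b$, and choose a multiple $\ell$ of $b$ in $[\kappa^{-1/2},2\kappa^{-1/2}]$. Let $H_\ell$ be the restriction of $H+\Sigma+\lambda V$ to a box of side $\ell$ containing the origin. Tile the box by cubes $Q$ of side $b$.

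Let $t_Q$ be the mean of $\lambda V$ on $Q$. It is Gaussian with variance $\lambda^2b^{-d}$. It is independent of $(\lambda V-t_Q)|_Q$ and of the potential outside $Q$.

For $\eta\le1$, let $\mathcal N$ be the number of eigenvalues of $H_\ell$ in $[-\eta,\eta]$. Let $f$ increase smoothly from $0$ to $1$ across this interval, with $0\le f'\le1/\eta$. Then
$$\mathcal N\ge\eta\operatorname{Tr}f'(H_\ell)=\eta\sum_Q\partial_{t_Q}\operatorname{Tr}f(H_\ell),$$
and each summand is nonnegative.

With probability at least $c>0$, we have $|\lambda V-t_Q|\le1$ on $Q$. On this event, moving $t_Q$ from $-(\|H\|+3)$ to $\|H\|+3$ raises $\operatorname{Tr}f(H_\ell)$ by at least $Nb^d-Cb^{d-1}\ge1$. Indeed, the increase is exactly $Nb^d$ if $Q$ is decoupled. Decoupling has rank $O(b^{d-1})$, so by interlacing it changes the trace by $O(b^{d-1})$.

The density of $t_Q$ on this range is at least $ce^{-C/\lambda^2}$. Integrating first over $t_Q$ gives
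$$\mathbb E\mathcal N\ge\rho\eta\ell^d,\qquad\rho=e^{-C'/\lambda^2}.$$

Changing one $V_x$ changes $\mathcal N$ by at most $2N$. By the Efron–Stein inequality, $\operatorname{Var}\mathcal N\le C\ell^d$. Take $\eta=2C_3/(\rho\ell)$ with $C_3$ large; this is at most $1$ by the assumption on $\kappa$. Chebyshev's inequality gives
$$\mathbb P(\mathcal N\ge C_3\ell^{d-1})\ge1-C\ell^{2-d}\ge1-C\sqrt\kappa.$$

Vanishing within hopping range of the boundary imposes $O(\ell^{d-1})$ linear conditions. For $C_3$ large, a subspace of dimension at least $\ell^{d-1}\ge n$ of the spectral subspace remains. Extend its elements by zero and tensor them with a fixed spinor. They satisfy
$$\|\mathcal L\psi\|\le(\eta+C\kappa\ell)\|\psi\|\le C\rho^{-1}\sqrt\kappa\,\|\psi\|\le\kappa^{2/5}\|\psi\|,$$
provided $\kappa\le e^{-C/\lambda^2}$ with $C$ large. Min–max completes the proof. ∎
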